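\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The minimum number of autonomous nodes in coupled random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interdependent networks collapse abruptly unless some of their nodes are made autonomous. Ranking nodes by degree or betweenness lowers the number required, but leaves open how low it can be. Here we propose to make a connected backbone autonomous. For two Erd\H{o}s-R\'enyi networks of mean degree four, with a suitable pairing, we prove that $3.3\%$ of the nodes suffice for a continuous transition, where about $10\%$ had been reported. For large mean degrees $k_A$ and $k_B$ we solve the optimization problem. The smallest fraction, over all choices of autonomous nodes and all pairings of the others, is asymptotically $\ln(1+2k_B/k_A)/k_B$, and the backbone attains it. Selection by degree needs at least $1+k_A/(2k_B)$ times as many nodes, a factor that can be arbitrarily large.
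\end{abstract}

\maketitle

A power grid needs a communication network for its control, and the communication network needs power. Such mutual dependence lets failures travel back and forth, so that a slight increase of the initial damage can destroy a system that was still largely working \cite{Buldyrev10}. A node with its own backup supply is autonomous and does not relay these failures. Backups are costly, and so one wants to know how few of them can remove the abrupt collapse.

Parshani {\it et al.} \cite{Parshani10} found that enough randomly placed autonomous nodes make the transition continuous. Schneider {\it et al.} \cite{Schneider13} selected them by degree or betweenness. For Erd\H{o}s-R\'enyi (ER) networks of mean degree four, this lowered the required fraction from about $0.4$ to about $0.1$. Valdez {\it et al.} \cite{Valdez14} derived exact equations for the degree strategy, in which a continuous onset rests on the giant cluster of the autonomous nodes. Pairing nodes of similar degree also improves robustness \cite{Parshani10c,Buldyrev11}. Other remedies use different resources, such as reinforced nodes that function outside the giant cluster \cite{Yuan17}, or a topology rebuilt around a central core \cite{Peixoto12}. We know of no earlier lower bound on the number of autonomous nodes that covers all strategies. Here we give a better strategy and a bound that it meets.

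We use the model of Ref.~\cite{Schneider13}. Networks $A$ and $B$ are independent ER graphs with $N$ nodes each and mean degrees $k_A$ and $k_B=rk_A$. A {\it design} declares a fraction $\varepsilon=1-q$ of each network autonomous and pairs the other nodes one to one. It may use full knowledge of both graphs. Each $A$-node, autonomous or not, is then retained with probability $p$ and fails otherwise. In the cascade that follows, a node fails when its partner fails or when its cluster is no longer large. To have a rule that is monotone for every design, we call a cluster large if it has at least $\sqrt N$ nodes. This is the usual giant-cluster rule whenever such a cluster is unique.

Let $S_A$ and $S_B$ be the final functional sets, and $S(p)$ the limit in probability of $|S_A|/N$ as $N\to\infty$. A design is {\it smooth} if $S$ exists and is continuous on $[0,1]$. We write $\varepsilon^*$ for the infimum of $\varepsilon$ over smooth designs.

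\section*{Results}

Autonomous $B$-nodes can fail only by disconnection. If they form one large cluster, they never fail, and each of their neighbors stays connected in $B$ whatever else happens. A ranking spends part of the budget on scattered nodes, which give no such guarantee. This suggests the {\it backbone strategy}:
\begin{enumerate}
\item Mark some nodes of $B$, for instance those of highest degree. Make autonomous only the giant cluster of the marked nodes, the {\it backbone}. Its other neighbors form the {\it shell}, and the remaining nodes are {\it outer}.
\item Choose a {\it core} in $A$, for instance the nodes of highest degree, as large as backbone and shell together.
\item Pair the shell with randomly chosen core nodes, and make the rest of the core autonomous. Pair the outer nodes at random with the $A$-nodes outside the core.
\end{enumerate}
The core is then immune to failures in $B$, although most of its nodes are coupled.

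\medskip\noindent{\bf Result 1.} {\it Let $k_A=k_B=4$. Mark the $B$-nodes of highest degree, and take as core the $A$-nodes of degree at least six. This design has $\varepsilon\simeq0.033$ and is smooth, with threshold $p_c\simeq0.441$.}
\medskip

Thus $3.3\%$ of autonomous nodes shield $21.5\%$ of network $A$. This is about a third of the fraction reported in Ref.~\cite{Schneider13}. Better degree correlations alone cannot achieve it: we show in {\it Methods} that any selection and pairing based only on degrees needs more than $6.4\%$ for a continuous onset.

For large degrees we can compare the backbone with all designs. The relevant quantity is the fraction of $B$ adjacent to large autonomous clusters. Its critical value is
\begin{equation}
\theta_*=\frac{2r}{1+2r},
\end{equation}
which is two thirds for equal mean degrees.

\medskip\noindent{\bf Result 2.} {\it Fix $r,\eta>0$, $L\ge0$ and $0<\theta<\theta_*$. There are $c,k_0>0$ such that the following holds for $k_A\ge k_0$. Let a design have $\varepsilon\le\eta/k_A$. Suppose that, with probability tending to one, at most $\theta N$ nodes of $B$ are adjacent to a cluster of more than $L$ autonomous $B$-nodes. Then the design is not smooth, and if $S$ exists it has a jump of at least $c/k_A$.}
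\medskip

The transition takes place at $p$ of order $1/k_A$, so this jump is a fixed fraction of the retained nodes. No assumption is made on the pairing, which may even be chosen to make links of the two networks overlap.

\medskip\noindent{\bf Result 3.} {\it For fixed $r$ and $k_A\to\infty$,}
\begin{equation}\label{eq:opt}
\varepsilon^*=\bigl(1+o(1)\bigr)\frac{\ln(1+2k_B/k_A)}{k_B}.
\end{equation}
{\it The backbone strategy with random marks and a random core attains this value. Selection by degree, or at random, needs at least $1+k_A/(2k_B)-o(1)$ times as many autonomous nodes, whatever the pairing.}
\medskip

For equal mean degrees $k$, the optimum is $(\ln3)/k$ and the degree strategy needs at least $50\%$ more. When the attacked network is ten times denser than the other, it needs at least six times the optimum. The optimum also requires no rewiring. In a system that is already paired at random, it is enough to decouple the pairs whose $B$-node lies in the backbone.

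The origin of $\theta_*$ is simple. Write $p=\lambda/k_A$ and $S=a/k_A$, and let a fraction $\theta$ of $B$ be adjacent to the backbone. For large degrees the backbone equations become
\begin{align}
a&=\lambda(1-e^{-a})\left[\theta+(1-\theta)(1-e^{-ra})\right]\nonumber\\
&=\lambda\theta a+\lambda\left[r(1-\theta)-\theta/2\right]a^2+O(a^3).
\end{align}
The quadratic term is destabilizing exactly when $\theta<\theta_*$. Result 2 shows that no design escapes this instability.

\section*{Discussion}

Autonomous nodes should be chosen as a set. Their value lies in how much of the network they keep connected, and a centrality ranking measures this only indirectly. At large degrees, making them connected is all that is needed, and neither degrees nor an optimized pairing improve the leading order. At small degrees, selecting hubs and pairing the shell with hubs bring a large additional gain.

We do not claim that $3.3\%$ is optimal at mean degree four. That design also trades some tolerance for its small budget, since Ref.~\cite{Schneider13} reports a threshold near $p=0.35$ with $10\%$ autonomous nodes. A larger backbone recovers it: with $6.4\%$, the system functions for all $p>0.329$. Finally, as in Refs.~\cite{Parshani10,Schneider13,Valdez14}, the initial failures occur in one network only. Failures in both would call for a backbone with redundant paths. That case, and the optimum for scale-free networks, remain open.

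\section*{Methods}

\subsection*{Backbone Protection}

\subsubsection*{The equations}

Let $P_j^A$ and $P_j^B$ be the Poisson degree distributions. A $B$-node of degree $j$ is marked with probability $\phi_j$. By degree-dependent site percolation \cite{Janson09}, a link leads onward into the backbone with probability $\zeta$, the positive root of the first of
\begin{equation}\label{eq:bb}
\zeta=\sum_j\phi_{j+1}t_j,\quad
\varepsilon=\sum_j\phi_jt_j,\quad
\theta=1-e^{-k_B\zeta},
\end{equation}
where $t_j=P^B_j[1-(1-\zeta)^j]$. Here $\theta=\sum_jt_j$ is the fraction of nodes with at least one such link, that is, backbone and shell together. By Poisson splitting, an outer node has independent Poisson numbers of shell and outer neighbors, with means $k_B(\theta-\zeta)$ and $k_B(1-\theta)$.

An $A$-node of degree $j$ is in the core with probability $\chi_j$, where $\sum_j\chi_jP_j^A=\theta$. Let $x=1-z$ be the probability that an $A$-link leads to a functional node, and put
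\begin{align*}
h_1&=\sum_j\chi_{j+1}P^A_j(1-z^j),&h_2&=1-e^{-k_Ax}-h_1,\\
g_1&=\sum_j\chi_jP^A_j(1-z^j),&g_2&=1-e^{-k_Ax}-g_1.
\end{align*}
Let $w=1-e^{-y}$ be the probability that an outer node has a functional neighbor. A shell node is functional with probability $pg_1/\theta$, and an outer node with probability $pwg_2/(1-\theta)$. With $s=1-\zeta/\theta$, the usual tree recursion \cite{Son12} gives
\begin{equation}\label{eq:xy}
x=p(h_1+wh_2),\qquad y=k_Bp(sg_1+wg_2),
\end{equation}
and $S=p(g_1+wg_2)$.

In both cases below we prove that Eqs.~(\ref{eq:xy}) have no positive solution for $p\le p_c=1/h_1'(0)$. For $p>p_c$ they have exactly one, which grows continuously from zero.

This determines the end of the cascade. The coupled system is locally a tree, so iterating Eqs.~(\ref{eq:xy}) from $x=w=1$ bounds $S$ from above. For $p>p_c$ the retained core has a giant cluster, which is functional. Repeatedly adding the retained pairs that have a functional neighbor in both networks iterates the same equations upward from $x>0$, and bounds $S$ from below. By uniqueness the two bounds meet.

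\subsubsection*{Mean degree four}

Let $P_j=e^{-4}4^j/j!$ and $Q_j=\sum_{i\ge j}P_i$. Then $Q_3,\dots,Q_9$ are $0.76190$, $0.56653$, $0.37116$, $0.21487$, $0.11067$, $0.05113$ and $0.02136$.

In Result 1, $\theta=Q_6$, so $\zeta=0.06048$ and $s=0.7185$. We find $t_6=0.03253$, $t_7=0.02107$ and $\sum_{j\ge7}t_j=0.04235$. Equations~(\ref{eq:bb}) then hold with all degrees above seven marked, $\phi_7=0.557$ and $\varepsilon=0.0330$. The threshold is $p_c=1/(4Q_4)=0.441$. The larger backbone in the Discussion has $\theta=Q_5$, $\phi_7=0.884$ and $\varepsilon=0.0638$, and its core percolates for $p>1/(4Q_3)$.

To prove smoothness, eliminate $p$ from Eqs.~(\ref{eq:xy}):
\begin{equation}\label{eq:K}
y=4xK,\qquad K=\frac{\alpha+\beta\nu}{1+\nu},\qquad\nu=\rho w,
\end{equation}
where $\alpha=sg_1/h_1$, $\beta=g_2/h_2$ and $\rho=h_2/h_1$. We have $h_1-g_1=g_2-h_2=P_5(1-z^5)$. The ratio $(1-z^j)/(1-z^5)$ increases with $z$ for $j>5$ and decreases for $j<5$. Hence $\alpha$ and $\beta$ decrease with $x$, and their end values give
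\[
0.4159\le\alpha\le0.471,\qquad1\le\beta\le1.451.
\]
So $K$ is positive, increasing and concave in $y$, and Eq.~(\ref{eq:K}) has a unique smooth solution $y(x)$.

With $H_i=h_i/x$, the corresponding value of $p$ is $p(x)=1/(H_1+wH_2)$. Since $p(0^+)=p_c$ and $p(1)>1$, it remains to show that $p'(x)>0$.

Put $\sigma_i=-xH_i'/H_i$ and $E=xw'/w$. Then $p'>0$ is equivalent to $E<\sigma_1/\nu+\sigma_2$. Logarithmic differentiation of Eq.~(\ref{eq:K}) gives
\[
\tau E\le1+\kappa(E+\sigma_1-\sigma_2),
\]
where $\tau=(e^y-1)/y$ and
\[
\kappa=\frac{\partial\ln K}{\partial\ln\nu}\le\frac{\sqrt\beta-\sqrt\alpha}{\sqrt\beta+\sqrt\alpha}<0.303.
\]
It is therefore enough that $\sigma_1(\tau-\kappa)/\nu+\tau\sigma_2-\kappa\sigma_1>1$. From $\tau/w=e^y/y$ and $1/w\le1/y+1/2+y/12$ we get
\[
(\tau-\kappa)/w\ge\psi(y)\equiv0.697/y+0.848+0.474y.
\]
With $U=-H_1'/H_2$, it suffices to prove
\begin{equation}\label{eq:goal}
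xU\psi(y)+\tau\sigma_2-0.303\,\sigma_1>1.
\end{equation}

We need four bounds, which follow from the series
\begin{align*}
H_1&=Q_5(1+z+\dots+z^4)+\sum_{i\ge5}Q_{i+1}z^i,\\
H_2&=\tfrac13e^{-4}(100+88z+64z^2+32z^3).
\end{align*}
We use twice the following fact. If the coefficients of a power series change sign once, from positive to negative, and its value at $z_0$ is positive, then it is positive on $[0,z_0]$.

(a) $\sigma_1\le2.7x$. The series $2.7H_1+H_1'$ has this sign pattern, and at $z=1$ it equals $10.8Q_4-8Q_3>0.02$.

(b) $\sigma_2\ge0.88x$ always, and $\sigma_2\ge1.08x$ for $x\le1/4$. The first bound is $50.56z+39.68z^2\ge28.16z^3$. The second is $-20+32.96z+26.88z^2-34.56z^3\ge0$. This cubic is concave on $[3/4,1]$ and exceeds $5$ at both ends.

(c) $xU\ge0.51$ for $x\ge1/4$. The series $-(1-z)H_1'-0.51H_2$ has the same sign pattern, and $xU=0.527$ at $z=3/4$.

(d) $U\ge3.45z^2$. The series $(-H_1'-3.45z^2H_2)/(1-z)^2$ has coefficients $0.371$, $1.485$, $1.605$, $1.357$, $0.835$, $0.303$, $0.129$, $0.126$, $0.197,\dots$. They keep increasing after these, because the numerator has positive coefficients from $z^6$ on.

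For $x\ge1/4$, Eq.~(\ref{eq:goal}) follows from (a)--(c) and $\psi>1.99$.

For $x\le1/4$, we first show that $y\le\bar y\equiv x(1.9+7x)$. By (a) and (b), $(\ln\rho)'=(\sigma_1-\sigma_2)/x\le1.62$. As $\rho(0)<0.766$ and $e^{0.405}<1.5$, this gives $\rho\le0.766(1+2x)$. The tangent at $x=0.15$ gives
\begin{equation}\label{eq:tan}
1/(1.9+7x)\ge0.459-0.805x.
\end{equation}
Evaluate $\nu$ at $y=\bar y$. Since $1/w\ge1/\bar y+1/2$,
\[
\frac x\nu\ge\frac{0.459-0.305x}{0.766(1+2x)}\ge0.56-x.
\]
The last step holds because $0.03-0.397x+1.532x^2$ has no real root. Hence $4K\le1.884+3.92\nu/(1+\nu)<1.9+7x$ at $\bar y$, and concavity gives $y\le\bar y$.

Now $\bar y<1$ and $\psi$ decreases on $(0,1]$. By Eq.~(\ref{eq:tan}),
\[
x\psi(y)\ge0.319+0.286x+0.9x^2+3.3x^3.
\]
Multiply by (d). The terms beyond second order have a nonnegative sum for $x\le1/4$, so
\[
xU\psi\ge1.1-1.22x+2.23x^2.
\]
Also $\tau\ge1+y/2\ge1+0.83x$, because $y\ge4\alpha x$. The other two terms of Eq.~(\ref{eq:goal}) thus add at least $0.26x+0.89x^2$. The total is at least $1.1-0.96x+3.1x^2$, which exceeds $1$ because $0.96^2<1.24$. This proves Result 1.

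\subsubsection*{Large degrees}

Take $\varepsilon=\ln(1+2r)/k_B$, with $k_B$ so large that $\varepsilon\le\theta_*^2$. Set $\phi_j=\varepsilon/\theta_*$ and $\chi_j=\theta_*$. Then $\zeta=\varepsilon$ and $\theta=\theta_*$. With $a=k_Ax$, $\lambda=k_Ap$ and $u=1-(1-\theta_*)e^{-y}$, Eqs.~(\ref{eq:xy}) become
\[
ra=y+\frac{\varepsilon y}{u-\varepsilon},\qquad\lambda=\frac a{(1-e^{-a})u}.
\]
The ratio $y/(u-\varepsilon)$ increases, since its denominator is concave and positive at $y=0$. Moreover $\varepsilon/(u-\varepsilon)\le2r$. Thus $da/dy\ge1/r$ and $ra\le(1+2r)y$. Using $1/a-1/(e^a-1)\ge1/(2+a)$,
\[
\frac{d\ln\lambda}{dy}\ge\frac1{2r+(1+2r)y}-\frac1{(1+2r)e^y-1}>0.
\]
The design is smooth, which gives the upper bound in Eq.~(\ref{eq:opt}).

\subsection*{Arbitrary Protection}

We now prove Result 2. Put $k=k_A$, $n=N/k$, $\Lambda=30/\min(1,r)$ and $p=\lambda/k$ with $\lambda\le\Lambda$. Extend the pairing arbitrarily to the autonomous nodes, so that both networks have the same node set. Let $I$ be the autonomous set, with $|I|\le\eta n$, and $R$ the retained set. Write $\Gamma_A(X)$ for the set of nodes with an $A$-neighbor in $X$, likewise $\Gamma_B(X)$, and $\theta_J=|\Gamma_B(J)|/N$.

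Unless stated otherwise, claims hold with probability tending to one as $N\to\infty$. For example, $|R|\le2\Lambda n$ and $|R\cap I|\le\delta n$. Here and below $\delta$ is an error that can be made arbitrarily small by taking $k$ large, uniformly over designs, after all other constants are fixed.

The sets $S_A$ and $S_B$ increase with $R$ and agree outside $I$. By maximality, $S_B$ contains every autonomous cluster adjacent to it, and
\begin{equation}\label{eq:closed}
R\cap\Gamma_A(S_A)\cap\Gamma_B(S_B)\subseteq S_A.
\end{equation}

\subsubsection*{Three properties of the graphs}

Let $k'$ be the mean degree of either network.

(F1) {\it For every set $T$, all but $O(n/\delta^2)$ nodes have $k'(|T|/N\pm\delta)$ neighbors in $T$.} By Bernstein's inequality, a given set of $m$ nodes deviates in one direction with probability at most $e^{-\delta^2k'm/6}$. For $m=10N/(\delta^2k')$ this outweighs the $4^N$ choices of the two sets.

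(F2) {\it For every set $J$ of $O(n)$ nodes, the number of neighbors that a node has in $J$ is Poisson distributed with mean $k'|J|/N$, in the following sense: the node average of any fixed function of at most linear growth is correct to within $\delta$.} For nodes outside $J$ these numbers are independent binomials, and $J$ is expected to span only $O(n)$ links. An error $\delta$ therefore has probability $e^{-c(\delta)N}$, while there are only $e^{O(N\ln k/k)}$ sets $J$. In particular,
\begin{equation}\label{eq:cover}
\theta_J=1-e^{-r|J|/n}\pm\delta.
\end{equation}

(F3) {\it Under every pairing, the networks share at most $2N$ links.} For one pairing, a larger overlap has probability at most $(O(1)/N)^{2N}$, and there are $N!$ pairings.

\subsubsection*{Neighborhoods of retained sets}

The counting of ordered sequences in the next lemma, and the exploration in the one after it, adapt methods developed for site percolation on a single pseudo-random graph \cite{Krivelevich16,Diskin21}.

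\medskip\noindent{\bf Lemma 1.} {\it For all $X\subseteq R$ and $J\subseteq I$, with $a=|X|/n$, the sets $\Gamma_A(X)$, $\Gamma_B(X)$ and $\Gamma_B(J)$ intersect like independent events of probabilities $1-e^{-a}$, $1-e^{-ra}$ and $\theta_J$, up to $\delta N$ nodes.}
\medskip

{\it Proof.} Add the nodes of $X$ one at a time. At each step the three current sets divide the nodes into eight cells. Call the step regular if the new node obeys (F1) for every cell in both networks and has at most $\delta k$ shared links. By (F1) and (F3), at most $C_\delta n$ choices are irregular, with $C_\delta$ independent of $k$.

Hence at most $2^m(C_\delta/k)^{\delta n}N^m$ sequences of length $m$ have $\delta n$ or more irregular steps. Call $(X,J)$ bad if all $m!$ orderings of $X$ are of this kind. The design is fixed before the failures, so $X\subseteq R$ has probability $p^m$. The expected number of bad pairs with $X\subseteq R$ is at most
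\[
2^{\eta n}(C_\delta/k)^{\delta n}\sum_m\frac{(2\Lambda n)^m}{m!},
\]
which tends to zero for large $k$.

So every $X\subseteq R$ has an ordering with fewer than $\delta n$ irregular steps. By (F2) these steps together move $O(\delta N)$ nodes. A regular step moves a fraction $1/n$ of each cell into $\Gamma_A(X)$ and a fraction $r/n$ into $\Gamma_B(X)$, up to $O(\delta k)$ nodes. Without the errors, this linear recursion has the stated product solution as $N\to\infty$. It does not amplify errors, which add up to $O(\delta N)$ over at most $2\Lambda n$ steps. $\square$

\subsubsection*{Small functional sets}

Given a scale $a$, call a cluster of autonomous $B$-nodes {\it light} if it has at most $a^{-1/2}$ nodes, {\it heavy} if it has more than $a^{-2}$, and {\it medium} otherwise. Let $J_{\rm med}$ be the union of the medium clusters, and $J$ the union of the heavy clusters contained in $S_B$.

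\medskip\noindent{\bf Lemma 2.} {\it Fix $0<\gamma<1/2$, then $a$ small enough, then $k$ large enough. Suppose $|J_{\rm med}|\le\gamma n/(4r\Lambda)$. With probability at least $1-\gamma-o(1)$, if $an\le|S_A|\le2an$ then $\lambda\theta_J\ge1-\gamma$.}
\medskip

{\it Proof.} We show that almost all of $S_A$ lies in $T=\Gamma_B(J\cup J_{\rm med})$, and then that $T$ cannot be subcritical.

{\it Step 1: degrees.} Let $d(v)$ count the $B$-neighbors of $v$ in $R\cup I$. It does not depend on whether $v$ is retained. Poisson tails decay faster than exponentially. So by (F2) there is $D=o(\ln(1/a))$ such that the sum of $d(v)$ over retained nodes with $d(v)>D$ has mean at most $\gamma a^2n$. By Markov's inequality, with probability at least $1-\gamma$,
\begin{equation}\label{eq:deg}
\sum_{v\in Z}d(v)\le D|Z|+a^2n\quad\text{for all }Z\subseteq R.
\end{equation}
Assume this, and assume $an\le|S_A|\le2an$.

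{\it Step 2: explorations.} An exploration starts with at most $\sqrt N$ accepted roots. It takes the accepted nodes in turn and tests whether their untested, nonroot $A$-neighbors are retained. Each retained node found is accepted or rejected according to the next bit of a given string. For fixed roots and string, the tests are independent and succeed with probability $p$. With one root in each cluster of $S_A$, some string accepts exactly $S_A$.

The $e^{o(N)}$ choices of roots do not affect the union bounds below. Put $m=20\Lambda an$. The probability that some string yields $m$ successes within $3aN$ tests is at most $2^m(3e/20)^m$, which is exponentially small. By (F2), an exploration that accepts at most $2an$ nodes makes at most $3aN$ tests. It therefore reads fewer than $m$ bits.

{\it Step 3: most of $S_A$ lies in $T$.} Call a node {\it linked} if, when tested, it is $B$-adjacent to an accepted node, or to a light cluster that is $B$-adjacent to an accepted node.

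By Eq.~(\ref{eq:deg}), the light clusters adjacent to $S_A$ form a set $J'$ of at most $a^{-1/2}(2aD+a^2)n\le a^{2/5}n$ nodes. In the exploration of $S_A$, all linked nodes lie in $\Gamma_A(S_A)\cap\Gamma_B(S_A\cup J')$. By Lemma 1 and Eq.~(\ref{eq:cover}), this set has at most $a^{4/3}N$ nodes.

Put $\ell=3m/\ln(1/a)$. For a fixed string, the first $a^{4/3}N$ tests of linked nodes yield $\ell$ successes with probability at most
\[
(e\Lambda a^{4/3}n/\ell)^\ell\le e^{-0.9m}
\]
for small $a$. This outweighs the $2^m$ strings. Hence fewer than $\ell$ nodes of $S_A$ are linked.

Let $Y=S_A\setminus T$, and let $v\in Y\setminus I$ be neither a root nor linked. All its autonomous $B$-neighbors lie in light clusters. Its cluster in $S_B$ has at least $\sqrt N$ nodes, and degrees are $O(\ln N)$. So some other node $v'\in S_B\setminus I\subseteq S_A$ is $B$-adjacent to $v$ or to one of those light clusters. Since $v$ is not linked, $v'$ is tested later, and then $v'$ is linked.

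Each $v'$ arises in this way from at most $d(v')$ nodes $v$, because a light cluster is adjacent to at most one such $v$. By Eq.~(\ref{eq:deg}),
\[
|Y|\le\sqrt N+|R\cap I|+(D+1)\ell+a^2n.
\]
Since $D=o(\ln(1/a))$, the ratio $|Y|/(an)$ is as small as we wish when $a$ is small.

{\it Step 4: $T$ is not subcritical.} Suppose $\lambda\theta_J<1-\gamma$. The bound on $J_{\rm med}$ and Eq.~(\ref{eq:cover}) give $\lambda|T|/N\le1-\gamma/2$.

Explore again from the same roots. Accept every retained node of $T$ automatically, and outside $T$ use a string to accept exactly the nodes of $Y$. This process would reach all of $S_A$, so we can stop it at $an$ accepted nodes. By Lemma 1 it makes at most $(1-\gamma/3)an/p$ tests in $T$. At least $an-|Y|-\sqrt N\ge(1-\gamma/6)an$ of them succeed.

For fixed roots, string and $J$, the Chernoff bound gives this event probability at most $e^{-\gamma^2an/108}$. There are at most $2^{\eta a^2n}$ unions $J$ of heavy clusters. The strings have length at most $m$ and at most $|Y|$ accepting bits. For small $a$ these choices together number fewer than $e^{\gamma^2an/200}$, so the event is excluded. $\square$

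\subsubsection*{The jump}

We need two more facts. The first is that $|S_A|\ge|R|/2$ at $\lambda=\Lambda$, for every design. In each network the retained set is independent of the links. The probability that two disjoint subsets of $R$, each of size at least $|R|/5$, have no link between them is at most $3^{|R|}e^{-k'|R|^2/(25N)}$. This tends to zero because $k'p\ge30$.

Now run the cascade on $R\setminus I$, removing one cluster of fewer than $\sqrt N$ nodes at a time. If the survivors fell to $|R|/2$, then one of the networks would have removed at least $|R|/5$ nodes. In that network these nodes would have no link to the survivors, which we have just excluded.

The second fact is
\begin{equation}\label{eq:mean}
\mathbb E|S_A|\ge p\,\mathbb E|W|-p^2N,\quad W=\Gamma_A(S_A)\cap\Gamma_B(S_B).
\end{equation}
Let $W_v$ be the set $W$ computed with node $v$ forced to fail. It is independent of the event $v\in R$, it is contained in $W$, and it equals $W$ unless $v\in R$. By Eq.~(\ref{eq:closed}),
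\[
\Pr(v\in S_A)\ge p\Pr(v\in W_v)\ge p\,[\Pr(v\in W)-p].
\]
Summing over $v$ gives Eq.~(\ref{eq:mean}).

Now define
\begin{align*}
\Phi(b)&=(1-e^{-b})\left[1+(1/\theta-1)(1-e^{-rb})\right]\\
&=b+\left[r(1/\theta-1)-\tfrac12\right]b^2+O(b^3).
\end{align*}
Since $\theta<\theta_*$, there are $b_0\in(0,1)$ and $\gamma\in(0,1/2)$ such that
\begin{equation}\label{eq:Phi}
(1-\gamma)^2\Phi(b)\ge(1+\gamma)b\quad\text{on }[b_0,2b_0].
\end{equation}
Take $M>4r\Lambda\eta/\gamma$ scales $a_1,\dots,a_M$ with $a_{i+1}=a_i^4$. Choose $a_1$ small enough for Lemma 2, with $2a_1<b_0$ and $a_1^{-2}\ge L$. The medium ranges of different scales are disjoint. So for any graphs and design, some scale $a_i$ satisfies the hypothesis of Lemma 2.

Suppose that every jump of $kS$ is smaller than $c=a_M$. The function $kS$ starts at $0$ and exceeds $2$ for $\lambda>\Lambda$. It therefore has continuity points $\lambda_i$ with values in $(a_i,2a_i)$, and a larger continuity point $\lambda\le\Lambda$ with a value $b\in(b_0,2b_0)$.

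Couple the retained sets so that they increase with $\lambda$, and apply Lemma 2 at the suitable $\lambda_i$. With probability at least $1-\gamma-o(1)$, the set $S_B$ at $\lambda$ contains a union $J$ of heavy clusters with $\lambda\theta_J\ge1-\gamma$. By hypothesis $\theta_J\le\theta$. On this event, Lemma 1 with $X=S_A\setminus I$ gives
\begin{align*}
\frac{\lambda|W|}N&\ge\lambda(1-e^{-b})\left[\theta_J+(1-\theta_J)(1-e^{-rb})\right]-\delta\\
&\ge(1-\gamma)\Phi(b)-\delta.
\end{align*}
Dividing Eq.~(\ref{eq:mean}) by $n$ yields $b\ge(1-\gamma)^2\Phi(b)-\delta-\Lambda^2/k$. For large $k$ this contradicts Eq.~(\ref{eq:Phi}), and Result 2 follows.

Finally, let $k_B\varepsilon$ be at most a constant smaller than $\ln(1+2r)$. By Eq.~(\ref{eq:cover}), $\theta_I$ then stays below a constant smaller than $\theta_*$. Result 2 with $L=0$ gives the lower bound in Eq.~(\ref{eq:opt}).

\subsection*{Degree Protection}

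Let $k_B\varepsilon=\mu$ be fixed as $k_B\to\infty$. The $\varepsilon N$ nodes of highest degree have mean degree $(1+o(1))k_B$. They induce a configuration model whose degree distribution tends to the Poisson law of mean $\mu$. The same holds for randomly chosen nodes.

The clusters of more than $L$ nodes then contain $(b+o(1))N/k_B$ nodes as $k_B$ and $L$ grow, where $b$ is the largest root of $b=\mu(1-e^{-b})$. By Eq.~(\ref{eq:cover}) and Result 2, smoothness requires $1-e^{-b}\ge\theta_*$, that is, $\mu\ge\ln(1+2r)/\theta_*$. Since $1/\theta_*=1+k_A/(2k_B)$, this completes Result 3.

At mean degree four, consider any selection and pairing that depend only on degrees. The link probabilities in the tree recursion obey
\[
x_A\le\mu_Ax_A+Cx_Ax_B,\qquad x_B\le\mu_Bx_B+Cx_Ax_B,
\]
because a coupled node needs a functional link in both networks. Here $C$ is a constant, and $\mu_A$, $\mu_B$ are the sums of $j(j-1)P_j/4$ over the autonomous nodes of each network.

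If both sums are below one, there is no small nonzero solution, and a giant cluster can appear only by a jump. The cheapest way to reach one uses all degrees $j\ge8$, which contribute $4Q_6=0.8595$, and a fraction $0.2248$ of degree seven. This costs $\varepsilon=Q_8+0.2248P_7=0.0645$.

\end{document}
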